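\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pref}{P_{\mathrm{ref}}}
\newcommand{\gref}{\gamma_{\mathrm{ref}}}
\newcommand{\Fa}{\bar{F}_{\alpha,\delta}}
\newcommand{\bd}{\bar{\delta}}

\begin{document}

\title[On worst-case tails over R\'enyi neighborhoods]{On Worst-Case Tails over R\'enyi Neighborhoods: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blanchet, He and Murthy that passing to the worst-case tail over a R\'enyi neighborhood of order $\alpha>1$ multiplies the extreme value shape parameter by $\alpha/(\alpha-1)$. The proof uses one explicit two-valued function and one application of H\"older's inequality. It solves no optimization problem, takes no derivatives, and treats the Fr\'echet, Gumbel and Weibull types together. It also dispenses with the smoothness assumption of the original theorem and supplies the normalizing constants.
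\end{abstract}

\maketitle

\section{Introduction}

Extreme Value Theory (EVT) extrapolates a fitted model beyond the range of the data, where the fit is hard to check. One safeguard is to report the largest tail probability among all models close to the fitted one. The aim of this paper is to explain, as simply as possible, what this safeguard does to the maximum domain of attraction.

\subsection{Motivation and Earlier Approaches}
Given a reference model $\Pref$ on $\mathbb{R}$, an order $\alpha>1$ and a tolerance $\delta>0$, Blanchet, He and Murthy \cite{BHM} consider
\begin{equation}\label{eq:tail}
  \Fa(x):=\sup\{P(x,\infty): D_\alpha(P,\Pref)\le\delta\},
\end{equation}
where $D_\alpha$ is the R\'enyi divergence. Their main theorem \cite[Theorem 6]{BHM} concerns a reference model that is attracted to the extreme value distribution with shape parameter $\gref$ and satisfies the von Mises condition. It asserts that $F_{\alpha,\delta}:=1-\Fa$ is attracted to the one with shape parameter $\gref\,\alpha/(\alpha-1)$. Their proof uses Lagrangian duality to reduce \eqref{eq:tail} to a nonlinear equation. It then studies the first two derivatives of the implicit solution in order to verify the von Mises condition for $F_{\alpha,\delta}$.

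The closest later work is that of Birghila, Aigner and Engelke \cite[Proposition 3.3]{BAE}. In a study of heavy-tailed reference models, they find the first-order asymptotics of the worst-case tail for $f$-divergences with a smooth, strictly convex and regularly varying generator. For the power generator, their formula is the equivalence \eqref{eq:equiv} below. That equivalence, and the idea of reading the tail index from it, are therefore not new here. See \cite{Deo} for related results on tail risk measures.

There is also a literature on bounding $p=P(A)$ in terms of $u=\Pref(A)$. A standard starting point is the data processing inequality
\begin{equation}\label{eq:binary}
  p^\alpha u^{1-\alpha}+(1-p)^\alpha(1-u)^{1-\alpha}\le e^{(\alpha-1)D_\alpha(P,\Pref)};
\end{equation}
see, for example, \cite{vEH}. Liu, Fan and G\"und\"uz \cite{LFG} extract an explicit upper bound from \eqref{eq:binary} in two passes, by first bounding $p$ crudely and then substituting that bound into the second term. Aigner-Horev, Rosenberg and Weiss \cite{ARW} study the inflation of small probabilities in the setting of robust learning.

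\subsection{Proposed Approach Based on a Single Test Function}
The difficulty lies in the exact constant. H\"older's inequality applied to the indicator of $A$ gives the correct order $u^{1-1/\alpha}$, but its constant is too large. Knowing a tail up to bounded factors is not enough: the tail $x^{-1}(2+\sin\log x)$, for large $x$, belongs to no domain of attraction.

We obtain the exact constant by ignoring, at first, the requirement that a likelihood ratio have mean one. Take the function $w$ that equals $1$ off $A$ and spends the entire divergence budget on $A$. Lowering $w$ off $A$ gives a model in the neighborhood, and hence a lower bound. Pairing $w^{\alpha-1}$ with an arbitrary likelihood ratio gives an upper bound, through an inequality that is \emph{linear} in $P(A)$. The two bounds have the form $\kappa/t$ and $\kappa/(t-1)$ with $t\to\infty$, so they visibly match. There is no reduction to \eqref{eq:binary}, no equation to analyze, and no preliminary estimate to refine.

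Change of measure by H\"older's inequality and the use of two-valued test functions are both known devices; see, for example, \cite{ACD,PG,LFG}. Our contribution is the choice of $w$ that settles both bounds at once, and the resulting proof of the theorem.

Section \ref{sec:gev} fixes notation, Section \ref{sec:wc} proves the two bounds, and Section \ref{sec:asymp} states the results. The complete proof of the main theorem consists of Lemma \ref{lem:key} and Sections \ref{sec:pf-cdf} and \ref{sec:pf-main}. It uses no result from the papers cited above.

\section{Extreme value distributions and their domains of attraction}
\label{sec:gev}
For $\gamma\in\mathbb{R}$, let $I_\gamma:=\{x:1+\gamma x>0\}$ and
\[
  \tau_\gamma(x):=(1+\gamma x)^{-1/\gamma},\qquad x\in I_\gamma,
\]
with $\tau_0(x):=e^{-x}$. The generalized extreme value (GEV) distribution function $G_\gamma$ equals $e^{-\tau_\gamma}$ on $I_\gamma$, where it rises from $0$ to $1$. A GEV model with shape parameter $\gamma$ has distribution function $G_\gamma(ax+b)$ for some $a>0$ and $b\in\mathbb{R}$.

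A distribution function $F$, with tail $\bar F:=1-F$, belongs to the maximum domain of attraction $\mathcal{D}(G_\gamma)$ if $F^n(a_nx+b_n)\to G_\gamma(x)$ for all $x$ and some constants $a_n>0$, $b_n\in\mathbb{R}$. As usual (see \cite[Chapter 1]{dHF}), we write this convergence as
\begin{equation}\label{eq:mda}
  n\bar F(a_nx+b_n)\longrightarrow\tau_\gamma(x)\qquad\text{for every }x\in I_\gamma.
\end{equation}
The two forms agree on $I_\gamma$ because $-\log(1-p)\sim p$ as $p\to0$, and convergence of $F^n(a_nx+b_n)$ on $I_\gamma$ extends to $\mathbb{R}$ by monotonicity.

The von Mises condition assumed in \cite{BHM} requires that, in a left neighborhood of the right endpoint of $F$, the derivative $F''$ exists and $F'>0$, and that $(\bar F/F')'$ tends to $\gamma$ at that endpoint. Our proof does not need it.

\section{Bounds on worst-case probabilities}
\label{sec:wc}

\subsection{Divergence neighborhoods}
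Fix $\alpha>1$, $\delta>0$ and a Borel probability measure $\Pref$ on $\mathbb{R}$, and let $E$ denote expectation under $\Pref$. If $P$ has likelihood ratio $L=dP/d\Pref$, then
\[
  D_\alpha(P,\Pref):=\frac{1}{\alpha-1}\log E[L^\alpha].
\]
If $P$ is not absolutely continuous with respect to $\Pref$, the divergence is infinite. Put
\[
  \bd:=e^{(\alpha-1)\delta},\qquad \kappa:=\bd-1>0,\qquad c:=\kappa^{1/\alpha},\qquad \beta:=1-\frac1\alpha .
\]
The worst-case probability of a Borel set $A$ is then
\[
  V(A):=\sup\{P(A):D_\alpha(P,\Pref)\le\delta\}
  =\sup\{E[L\mathbf{1}_A]: L\ge0,\ E[L]=1,\ E[L^\alpha]\le\bd\}.
\]
In particular, $\Fa(x)=V((x,\infty))$, and $V$ vanishes on $\Pref$-null sets.

\subsection{Evaluation for rare events}

\begin{lemma}\label{lem:key}
Let $u:=\Pref(A)>0$ and $\theta:=(\kappa/u)^{1/\alpha}$. If $u$ is so small that $\theta^{\alpha-1}\ge\bd$, then
\begin{equation}\label{eq:sandwich}
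  \frac{\kappa}{\theta^{\alpha-1}}\;\le\; V(A)\;\le\;\frac{\kappa}{\theta^{\alpha-1}-1}.
\end{equation}
Consequently, uniformly in $A$,
\begin{equation}\label{eq:equiv}
  V(A)\sim c\,u^{\beta}\qquad\text{as }u\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ equal $\theta$ on $A$ and $1$ off $A$, so that $E[w^\alpha]=\kappa+1-u\le\bd$. For every feasible $L=dP/d\Pref$, H\"older's inequality gives
\[
  1+(\theta^{\alpha-1}-1)P(A)=E[Lw^{\alpha-1}]\le E[L^\alpha]^{1/\alpha}E[w^\alpha]^{1-1/\alpha}\le\bd ,
\]
which is the upper bound.

For the lower bound, note that $u<u\theta=\kappa/\theta^{\alpha-1}<1$. Let $L$ equal $\theta$ on $A$ and $(1-u\theta)/(1-u)$ off $A$. Then $E[L]=1$ and $0\le L\le w$, so $L$ is feasible and $V(A)\ge u\theta$.

Finally, the left side of \eqref{eq:sandwich} equals $cu^\beta$, and $\theta\to\infty$ as $u\to0$.
\end{proof}

\section{Asymptotic behavior of the worst-case tail}
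\label{sec:asymp}
We first record that it makes sense to ask for the domain of attraction of $F_{\alpha,\delta}$.

\begin{proposition}\label{prop:cdf}
For every $\Pref$, the function $F_{\alpha,\delta}=1-\Fa$ is a distribution function.
\end{proposition}

Throughout, let
\[
  \gamma^\ast:=\frac{\gref}{\beta}=\frac{\alpha}{\alpha-1}\,\gref .
\]
The case of most interest in applications is that of a GEV reference model, which is \cite[Theorem 5]{BHM}.

\begin{theorem}\label{thm:gev}
If $\Pref$ is a GEV model with shape parameter $\gref$, then it satisfies the von Mises condition with $\gamma=\gref$, and $F_{\alpha,\delta}\in\mathcal{D}(G_{\gamma^\ast})$.
\end{theorem}

Its last assertion is a special case of the main theorem, which we state without any smoothness assumption.

\begin{theorem}\label{thm:main}
Let $\alpha>1$, $\delta>0$ and $\gref\in\mathbb{R}$. If the distribution function $F$ of $\Pref$ belongs to $\mathcal{D}(G_{\gref})$, then $F_{\alpha,\delta}$ belongs to $\mathcal{D}(G_{\gamma^\ast})$. More precisely, if $a_n,b_n$ are normalizing constants for $F$ and $m=m(n):=\lceil (cn)^{1/\beta}\rceil$, then
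\[
  \lim_{n\to\infty}F_{\alpha,\delta}^{\,n}\Big(\frac{a_m}{\beta}\,x+b_m\Big)=G_{\gamma^\ast}(x),\qquad x\in\mathbb{R}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 6]{BHM}. It says that the maximum of $n$ draws from the worst-case distribution behaves like the maximum of about $(cn)^{1/\beta}$ draws from the reference model, in the sense that the same centering applies and the scale is multiplied by $1/\beta$. The tolerance $\delta$ enters only through $c$. The proof in \cite{BHM} also shows along the way that $F_{\alpha,\delta}$ inherits the von Mises condition. That fact is not part of their theorem, and we do not reprove it.
\end{remark}

The same function $w$ handles the Kullback--Leibler divergence $D_1(P,\Pref):=E[L\log L]$. We include the corresponding result \cite[Proposition 8]{BHM} as a complement; the theorems above do not depend on it.

\begin{proposition}\label{prop:kl}
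Define $\bar F_{1,\delta}$ by \eqref{eq:tail} with $\alpha=1$ and reference distribution $G_0$. Then $\bar F_{1,\delta}(x)\sim\delta/x$ as $x\to\infty$, and $1-\bar F_{1,\delta}\in\mathcal{D}(G_1)$.
\end{proposition}

\section{Proofs of the results}
\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:cdf}}
\label{sec:pf-cdf}
The function $\Fa$ is nonincreasing. It tends to $1$ at $-\infty$, since $\Pref(x,\infty)\le\Fa(x)\le1$. By Lemma \ref{lem:key}, $V(A)\to0$ as $\Pref(A)\to0$. Hence $\Fa(x)\to0$ as $x\to\infty$, and
\[
  0\le\Fa(x)-\Fa(x+\epsilon)\le V((x,x+\epsilon])\to0\qquad\text{as }\epsilon\downarrow0,
\]
which is right-continuity. \qed

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:pf-main}
Fix $x\in I_{\gamma^\ast}$, so that $x/\beta\in I_{\gref}$, and put $y_n:=a_mx/\beta+b_m$. By \eqref{eq:mda}, $m\bar F(y_n)\to\tau_{\gref}(x/\beta)\in(0,\infty)$. Thus $\bar F(y_n)$ is eventually positive and tends to $0$. Using \eqref{eq:equiv} and then $m^\beta\sim cn$, we get
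\[
  n\Fa(y_n)\;\sim\; cn\,\bar F(y_n)^\beta\;\sim\;\big(m\bar F(y_n)\big)^\beta
  \;\longrightarrow\;\tau_{\gref}(x/\beta)^\beta=\tau_{\gamma^\ast}(x).
\]
This is \eqref{eq:mda} for $F_{\alpha,\delta}$, with shape parameter $\gamma^\ast$ and constants $a_m/\beta$ and $b_m$. \qed

\subsection{Proof of Theorem \ref{thm:gev}}
Write $\gamma=\gref$. Both the von Mises condition and membership in $\mathcal{D}(G_\gamma)$ are preserved by increasing affine changes of variable, so it suffices to check them for $G_\gamma$. With $\tau=\tau_\gamma(x)$ we have $\tau'=-\tau^{1+\gamma}$ and $G_\gamma'=e^{-\tau}\tau^{1+\gamma}>0$. Therefore
\[
  \Big(\frac{1-G_\gamma}{G_\gamma'}\Big)'=(1+\gamma)\frac{e^\tau-1}{\tau}-e^\tau\longrightarrow\gamma
\]
at the right endpoint, where $\tau\to0$. Moreover, $G_\gamma^n(n^\gamma x+b_n)=G_\gamma(x)$ for $b_n=(n^\gamma-1)/\gamma$, read as $\log n$ when $\gamma=0$. Hence $G_\gamma\in\mathcal{D}(G_\gamma)$, and Theorem \ref{thm:main} applies. \qed

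\subsection{Proof of Proposition \ref{prop:kl}}
Let $V_1(A)$ be the worst-case probability of $A$ over the $D_1$-neighborhood. For $u=\Pref(A)>0$, now define $\theta>1$ by $u\theta\log\theta=\delta$. As $u\to0$, we have $\theta\to\infty$, $u\theta\to0$ and $\log\theta\sim\log(1/u)$.

Take $u$ small enough that $u\theta<1$. The two-valued $L$ in the proof of Lemma \ref{lem:key} is at most $1$ off $A$, so $E[L\log L]\le\delta$ and $V_1(A)\ge u\theta$. For an arbitrary feasible $L$, take expectations in the elementary inequality $L\log w\le L\log L-L+w$ to get $P(A)\log\theta\le\delta+u\theta$. Together these give
\[
  \delta\le V_1(A)\log\theta\le\delta+u\theta .
\]
Thus $V_1(A)\sim\delta/\log(1/u)$, a known asymptotic (compare \cite[Proposition 3.3]{BAE} and \cite[Section 4.1]{ARW}). The argument of Section \ref{sec:pf-cdf} now shows that $1-\bar F_{1,\delta}$ is a distribution function. Since $-\log(1-G_0(x))\sim x$, we obtain $\bar F_{1,\delta}(x)\sim\delta/x$. Hence $n\bar F_{1,\delta}(n\delta x+n\delta)\to(1+x)^{-1}$ for $x>-1$, which is \eqref{eq:mda} with $\gamma=1$. \qed

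\end{document}
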